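\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{{\bar\beta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Pseudo-Maximum Likelihood in Finite Rank\\ and the Limit Law of the Estimator}
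\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the limiting maximum pseudo-likelihood for matrix estimation problems of any fixed rank, over any compact parameter set. This solves a problem posed by Grant, Jagannath and Ko, who treated rank one. We also show that the overlaps of the estimator determine its entire joint empirical law with the signal, and we identify this law. The performance under every continuous entrywise loss of linear growth follows, which is new already in rank one. The results hold almost surely for Lipschitz pseudo-likelihoods under a second moment condition, and no lower moment suffices. The main new ingredient is a quadratic stability estimate for the zero-temperature Parisi functional with vector spins.
\end{abstract}
\maketitle

\section{Introduction}

Consider a symmetric $N\times N$ array $Y$ whose entries on and above the diagonal are independent, with
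\begin{equation}\label{eq:model}
Y_{ij}\sim P_{v_{ij}},\qquad v_{ij}=\frac{z_i\cdot z_j}{\sqrt N}.
\end{equation}
Here $(P_v)$ is a noisy channel, and the latent vectors $z_1,\dots,z_N\in\R^{k_0}$ are to be estimated. A statistician chooses a function $g$, a working rank $k$ and a compact set $\Omega\subset\R^k$. A \emph{pseudo-maximum likelihood estimator} (PMLE) is a maximizer over $\bx=(x_1,\dots,x_N)\in\Omega^N$ of
\begin{equation}\label{eq:ell}
\ell_N(\bx)=\sum_{i\le j}\big[g(Y_{ij},w_{ij})-g(Y_{ij},0)\big],\qquad w_{ij}=\frac{x_i\cdot x_j}{\sqrt N}.
\end{equation}
Maximum likelihood in block models, constrained least squares and robust low rank fitting all have this form.

The Bayes-optimal theory of \eqref{eq:model} is well developed \cite{LM}, and mismatched posteriors in rank one were analyzed by Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ}. The theory of the PMLE is due to Grant, Jagannath and Ko \cite{GJK}. For $k=k_0=1$ and smooth likelihoods, they found the limit of $N^{-1}\max\ell_N$ and showed that it depends on the channel and on $g$ through four \emph{information parameters}. They also located the limit points of two overlaps: the squared norm of the PMLE and its inner product with the signal.

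Two questions remain. The first is the case of higher rank, which is posed as an open problem in \cite[Section 6]{GJK}. It is needed as soon as a network has three communities. The second concerns the entries of the estimator. Two overlaps do not in general determine a false discovery rate or an $\ell^1$ error, and it is not clear that near maximizers of a nonconvex objective should agree on such quantities.

We answer both questions. Theorem~\ref{th:overlap} gives the variational formula for all $k$ and $k_0$, which need not be equal. Theorem~\ref{th:law} shows that each limiting value of the overlaps is compatible with exactly one joint law of estimator and signal. Both follow from Theorem~\ref{th:land}, which describes the pseudo-likelihood landscape as a function of that joint law. Ill-scored tasks are treated in Section~\ref{sec:ill}.

Our hypotheses are modelled on the classical conditions for asymptotic normality of M-estimators \cite[Theorem 5.23]{vdV}. They replace the three derivatives and four moments of \cite{GJK} by a Lipschitz condition and two moments. Thus they cover least squares with any centred noise of finite variance, and least absolute deviations with Cauchy noise. See Section~\ref{sec:ex}. Consequences for the risk and for the equivalence of tasks are given in Section~\ref{sec:equiv}.

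We now compare our methods with earlier work. The Gaussian model behind \eqref{eq:ell} is a vector spin glass. Its free energy was computed by Panchenko \cite{P18}. A version with a self-overlap correction, a device due to Mourrat \cite{Mou}, was studied by H.-B.~Chen \cite{C1,C2} and by Chen and Mourrat \cite{CM}. The theorem of \cite{C2} is our one deep input. Ground state formulas are known for scalar spins \cite{AC17,JS}, and for vector spins on spheres \cite{AZ} and on $\ell^p$ balls \cite{Dom}.

The closest recent result is that of Chen and Issa \cite{CI}. For Gaussian vector spin models at positive temperature, they obtain the free energy with a planted term and a large deviation principle for empirical averages. We follow their plan of computing all linear tilts and then using differentiability in the tilt. Their differentiability comes from a second derivative bound that blows up as the temperature goes to zero, so it does not give uniqueness for maximizers. We prove a bound that holds at zero temperature (Proposition~\ref{pr:stab}). It plays the role that strong convexity plays in the distributional theory of the Lasso \cite{MM}, and it needs neither replica symmetry nor a unique Parisi minimizer. To reach zero temperature, we complete the self-overlap correction to a square. It then becomes a penalty that enforces the constraint, and this replaces the $\Gamma$-convergence argument of \cite{JS,GJK}.

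Our universality argument combines Lindeberg's method \cite{CH,Cha} with chaining. Chaining was used for the free energy of tensor models by Zou and Reeves \cite{ZR}. They control the remainder under a Bernstein condition and raise the question of heavy tails.

\section{Variational Characterization in Finite Rank}

\subsection{Data model and assumptions}
We write $A\cdot B$ for the entrywise inner product, $|A|$ for the associated norm and $\|A\|$ for the operator norm. The set $\Omega\subset\R^k$ is nonempty and compact, and $R>0$ is such that $|x|\le R$ on $\Omega$. The signal $(z_i)_{i\le N}$ is deterministic and may depend on $N$. The data for different $N$ may be coupled in any way.

\begin{defn}
The signal is \emph{tame} if $N^{-1}\sum_i\delta_{z_i}$ converges weakly, together with its second moment, to a law $\Q$ with finite second moment, and $\max_i|z_i|=o(N^{1/4})$.
\end{defn}

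An i.i.d.\ sequence with four moments is almost surely tame.

Let $\cM$ be the space of probability measures on $\Omega\times\R^{k_0}$ with finite first moment, with the Wasserstein distance $W_1$. We write $\pi(f)=\int f\,d\pi$ and set
\[
\mu_\bx=\frac1N\sum_{i\le N}\delta_{(x_i,z_i)},\qquad S(\pi)=\int xx^\top d\pi,\qquad M(\pi)=\int xz^\top d\pi .
\]
The \emph{overlaps} of $\bx$ are $S_N(\bx)=S(\mu_\bx)$ and $M_N(\bx)=M(\mu_\bx)$. Let $\Pi\subset\cM$ be the compact convex set of measures with second marginal $\Q$, and put
\[
\Pi_S=\{\pi\in\Pi:S(\pi)=S\},\qquad \Pi_{S,M}=\{\pi\in\Pi_S:M(\pi)=M\},\qquad \cC=\{(S,M):\Pi_{S,M}\ne\emptyset\}.
\]

\subsection{Information parameters}
The laws $P_v$ and the measurable functions $g(\cdot,w)$ are defined for $v,w$ in an open interval around $0$. The pair $(P,g)$ is called an \emph{inference task}.

\begin{defn}\label{def:reg}
A task is \emph{regular}, with \emph{information parameters} $\bb=(\beta_1,\beta_2,\beta_3,\beta_4)$, if the following hold.
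\begin{enumerate}
\item[(R1)] We have $|g(y,w)-g(y,w')|\le L(y)|w-w'|$. The laws of $L(Y)$ under the $P_v$ are stochastically dominated by one random variable $L_*$ with $\E L_*^2<\infty$.
\item[(R2)] There is a measurable function $s$ with $|s|\le L$ such that, as $(v,\delta)\to0$, we have $\Var_{P_v}s(Y)\to\beta_1$ and
\[
\sup_{0<|w|\le\delta}\Big|\frac{g(Y,w)-g(Y,0)}{w}-s(Y)\Big|\to0\quad\text{in $P_v$-probability.}
\]
\item[(R3)] As $(v,w)\to0$,
\[
\E_{P_v}[g(Y,w)-g(Y,0)]=\beta_4w+\beta_2vw-\tfrac12\beta_3w^2+o(v^2+w^2).
\]
\end{enumerate}
Following \cite{GJK}, the task is \emph{well-scored} if $\beta_4=0$ and \emph{ill-scored} otherwise.
\end{defn}

Given (R1), condition (R2) holds if $P_v\to P_0$ in total variation and $g(y,\cdot)$ is differentiable at $0$ for $P_0$-almost every $y$. Every task in the class of \cite{GJK} is regular, with the same information parameters; see Section~\ref{sec:smooth}. \emph{From now on the signal is tame and the task is regular.}

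\subsection{Performance of well-scored PMLEs}\label{sec:main}
Our formulas involve two functions, $\cE(S,M)$ on $\cC$ and $\cE(\pi)$ on $\Pi$. They are explicit Parisi-type infima that depend only on $\Omega$ and $\Q$. We defer their definitions to Section~\ref{sec:rep}. Set
\[
\psi_\bb(S,M)=\sqrt{\beta_1}\,\cE(S,M)+\frac{\beta_2}2|M|^2-\frac{\beta_3}4|S|^2
\]
on $\cC$, and $\psi_\bb=-\infty$ elsewhere. Let $\cC_\bb$ be the set of maximizers of $\psi_\bb$. Let $\Omega_\eps^N(S,M)$ be the set of $\bx\in\Omega^N$ with $|S_N(\bx)-S|\le\eps$ and $|M_N(\bx)-M|\le\eps$. A supremum over the empty set is $-\infty$. A sequence $\hat\bx^N$ with $\ell_N(\hat\bx^N)\ge\max\ell_N-o(N)$ is called a sequence of \emph{near maximizers}.

\begin{theo}\label{th:overlap}
Suppose that $\beta_4=0$. Almost surely, for all $(S,M)$,
\[
\lim_{\eps\downarrow0}\liminf_{N\to\infty}\frac1N\max_{\Omega^N_\eps(S,M)}\ell_N
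=\lim_{\eps\downarrow0}\limsup_{N\to\infty}\frac1N\max_{\Omega^N_\eps(S,M)}\ell_N=\psi_\bb(S,M).
\]
Moreover, almost surely $N^{-1}\max_{\Omega^N}\ell_N\to\max_\cC\psi_\bb$, and the overlaps of any sequence of near maximizers have all their limit points in $\cC_\bb$.
\end{theo}

For $k=k_0=1$ and smooth tasks, these are the limit statements of \cite[Theorems 2.1 and 2.2]{GJK}. The next theorem strengthens the conclusion. Proposition~\ref{pr:law} below constructs a measure $\pi_{S,M}\in\Pi_{S,M}$ for each $(S,M)\in\cC$. It does not depend on the task.

\begin{theo}\label{th:law}
Suppose that $\beta_4=0$ and $\beta_1>0$. Almost surely, the following holds for every sequence of near maximizers. If its overlaps converge to $(S,M)$ along a subsequence, then along that subsequence
\[
\frac1N\sum_{i\le N}f(\hat x_i,z_i)\to\int f\,d\pi_{S,M}
\]
for every continuous $f$ of at most linear growth. The set of limit points of $\mu_{\hat\bx^N}$, over all sequences of near maximizers, is exactly $\{\pi_{S,M}:(S,M)\in\cC_\bb\}$.
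\end{theo}

Both theorems come from a description of the whole landscape. For $\pi\in\Pi$ let
\[
\Psi_\bb(\pi)=\sqrt{\beta_1}\,\cE(\pi)+\frac{\beta_2}2|M(\pi)|^2-\frac{\beta_3}4|S(\pi)|^2 .
\]
For $S\ne0$ let $\sigma_S$ be the least positive eigenvalue of $S$, and let $\kappa_S=\sigma_S^2/(72R^4)$. Set $\kappa_0=1$.

\begin{theo}\label{th:land}
Suppose that $\beta_4=0$. The function $\Psi_\bb$ is bounded and upper semicontinuous. Almost surely, for all $\pi\in\Pi$:
\begin{enumerate}
\item[(a)] if $\mu_{\bx^N}\to\pi$ along a subsequence, then $\limsup N^{-1}\ell_N(\bx^N)\le\Psi_\bb(\pi)$ along it;
\item[(b)] there are $\bx^N\in\Omega^N$ with $\mu_{\bx^N}\to\pi$ and $N^{-1}\ell_N(\bx^N)\to\Psi_\bb(\pi)$.
\end{enumerate}
Furthermore, for every $(S,M)\in\cC$ we have $\Psi_\bb(\pi_{S,M})=\psi_\bb(S,M)$ and
\begin{equation}\label{eq:gap}
\Psi_\bb(\pi)\le\psi_\bb(S,M)-\sqrt{\beta_1}\,\kappa_S\,W_1(\pi,\pi_{S,M})^2\qquad\text{for all }\pi\in\Pi_{S,M}.
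\end{equation}
\end{theo}

\begin{rem}
Parts (a) and (b) persist if $N\,\Xi(\mu_\bx)$ is added to $\ell_N$ and $\Xi$ to $\Psi_\bb$, for any continuous $\Xi$ on $\cM$. They therefore cover penalized estimators as well.
\end{rem}

\subsection{Ill-scored tasks}\label{sec:ill}
Let $v_*$ be the maximum of $\beta_4|u|^2/2$ over $u$ in the convex hull of $\Omega$. Let $\Pi^*$ be the set of $\pi\in\Pi$ for which $u=\int x\,d\pi$ attains this maximum. The following is a finite rank counterpart of \cite[Theorems 2.3 and 2.4]{GJK}.

\begin{theo}\label{th:ill}
For any $\beta_4$, almost surely
\[
\frac1N\Big(\max_{\Omega^N}\ell_N-v_*N^{3/2}\Big)\to\max_{\Pi^*}\Psi_\bb ,
\]
and for any sequence of near maximizers, every limit point of $\mu_{\hat\bx^N}$ is a maximizer of $\Psi_\bb$ on $\Pi^*$.
\end{theo}

\subsection{Variational representations for $\cE$ and $\pi_{S,M}$}\label{sec:rep}
A \emph{path} $\gamma$ consists of an integer $r\ge1$, numbers $0<m_1<\dots<m_r$, and symmetric $k\times k$ matrices $0=Q_0\preceq Q_1\preceq\dots\preceq Q_r$. Write $\Delta_j=Q_j-Q_{j-1}$. For a Lipschitz function $\phi$ on $\R^k$, let
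\[
\sT^m_\Delta\phi(h)=\frac1m\log\E\, e^{m\phi(h+\eta)},\qquad \eta\sim\mathcal N(0,\Delta),
\]
and $\sT^0_\Delta\phi(h)=\E\phi(h+\eta)$. Define
\begin{equation}\label{eq:rec}
\Phi_r=\phi,\qquad\Phi_{j-1}=\sT^{m_j}_{\Delta_j}\Phi_j,\qquad T_\gamma\phi=\Phi_0(0),\qquad
c(\gamma)=\frac14\sum_{j=1}^rm_j\big(|Q_j|^2-|Q_{j-1}|^2\big).
\end{equation}

Fix $S$ with $\Pi_S\ne\emptyset$. Under any $\pi\in\Pi_S$, the variable $x$ lies in $\Omega_S=\Omega\cap\ran S$. Let $\cA_S$ be the set of paths with $Q_r=S$ and $c(\gamma)\le\tr S$. Let $\cV$ be the vector space of functions $V$ on $\Omega\times\R^{k_0}$ such that, for some $C$,
\[
|V(x,z)-V(x',z)|\le C(1+|z|)|x-x'|,\qquad |V(x,z)-V(x,z')|\le C|z-z'|.
\]
For $\gamma\in\cA_S$ and $V\in\cV$, the Parisi functional is
\begin{equation}\label{eq:P}
\sP_\gamma(V)=\int T_\gamma\phi_{V,z}\,\Q(dz)-c(\gamma),\qquad
\phi_{V,z}(h)=\max_{x\in\Omega_S}\{x\cdot h+V(x,z)\}.
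\end{equation}
Write $V_{\Lambda,\Gamma}(x,z)=x^\top\Lambda x+x^\top\Gamma z$, where $\Lambda$ is a symmetric $k\times k$ matrix and $\Gamma$ is a $k\times k_0$ matrix. We define
\begin{align}
\cE(S,M)&=\inf_{\gamma\in\cA_S,\,\Lambda,\,\Gamma}\big\{\sP_\gamma(V_{\Lambda,\Gamma})-\Lambda\cdot S-\Gamma\cdot M\big\},\label{eq:ESM}\\
\cE(\pi)&=\inf_{\gamma\in\cA_{S(\pi)},\,V\in\cV}\big\{\sP_\gamma(V)-\pi(V)\big\}.\label{eq:Epi}
\end{align}
When $k=1$, the recursion \eqref{eq:rec} is the Cole--Hopf solution of the Parisi PDE for a step function $m(t)$, and $c(\gamma)=\frac12\int_0^Stm(t)\,dt$.

It remains to describe the limit law. The \emph{chain} of $(\gamma,\phi)$ is the Markov chain with $h_0=0$ in which $h_j$ has density $\exp(m_j[\Phi_j(\cdot)-\Phi_{j-1}(h_{j-1})])$ with respect to $\mathcal N(h_{j-1},\Delta_j)$. It is the discrete form of the diffusion of Auffinger and Chen \cite{AC15}. Draw $z\sim\Q$, run the chain of $(\gamma,\phi_{V,z})$, and set
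\[
X=\operatorname*{argmax}_{x\in\Omega_S}\{x\cdot h_r+V(x,z)\}.
\]
This maximizer is almost surely unique. Indeed, it is a subgradient of the convex function $\phi_{V,z}$ on $\ran S$, and $h_r$ has a density on $\ran S$. Let $\pi_{\gamma,V}$ be the law of $(X,z)$.

\begin{prop}\label{pr:law}
Let $(S,M)\in\cC$. Along every minimizing sequence in \eqref{eq:ESM}, the laws $\pi_{\gamma,V_{\Lambda,\Gamma}}$ converge to the same limit $\pi_{S,M}\in\Pi_{S,M}$. If $(\gamma,\Lambda,\Gamma)$ is within $\delta$ of the infimum, then $W_1(\pi_{\gamma,V_{\Lambda,\Gamma}},\pi_{S,M})^2\le\delta/\kappa_S$.
\end{prop}

\section{Equivalence of Tasks and Convergence of the Risk}\label{sec:equiv}

Two tasks are called \emph{coarsely equivalent} in \cite{GJK} if they have the same set $\cC_\bb$. Since $\pi_{S,M}$ does not depend on $\bb$, Theorem~\ref{th:law} shows that this notion is stronger than it appears. For given $\Omega$ and $\Q$, coarsely equivalent well-scored tasks with $\beta_1>0$ have the same limit laws.

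The set $\cC_\bb$ may have several points. Outside an exceptional set of parameters, we still obtain convergence. Let
\[
\mathrm{MSE}_N=\frac1{N^2}\sum_{i,j}(\hat x_i\cdot\hat x_j-z_i\cdot z_j)^2,\qquad S_0=\int zz^\top d\Q .
\]

\begin{cor}\label{cor:risk}
Let $\beta_4=0$ and $\beta_1>0$. The limits below hold almost surely, for all sequences of near maximizers.
\begin{enumerate}
\item[(a)] For each $\beta_1$ and Lebesgue-almost every $(\beta_2,\beta_3)$, $\mathrm{MSE}_N$ has a deterministic limit. If also $k=k_0=1$ and $\Omega=-\Omega$, and the sign of $\hat\bx^N$ is chosen so that $M_N\ge0$, then $\mu_{\hat\bx^N}$ has a deterministic limit.
\item[(b)] Suppose that $\beta_1=\beta_2=\beta_3=\lambda^2$, as for a correctly specified smooth likelihood. Let
\[
F(\lambda)=\max_\cC\Big\{\cE(S,M)+\frac\lambda4\big(2|M|^2-|S|^2\big)\Big\}.
\]
For all but countably many $\lambda>0$ we have $\mathrm{MSE}_N\to|S_0|^2-4F'(\lambda)$. This limit is nonincreasing in $\lambda$.
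\end{enumerate}
\end{cor}

\section{Examples}\label{sec:ex}

\subsection{Smooth likelihoods}\label{sec:smooth}
In \cite{GJK} one has $P_v=e^{g_0(y,v)}dy$. The scores $s=\partial_wg(\cdot,0)$ and $s_0=\partial_wg_0(\cdot,0)$ lie in $L^4(P_0)$. The second derivatives of $g$ and $g_0$ at $w=0$, and their third derivatives, are bounded. Hence $p_v=dP_v/dP_0=\exp(vs_0+O(v^2))$ uniformly in $y$. As $p_v$ integrates to one for small $v$ of both signs, $s_0$ has an exponential moment. So $p_v=1+vs_0+O(v^2)$ in $L^4(P_0)$.

On a small interval we may take $L=|s|+C$, and H\"older's inequality gives $P_v(L>t)\le CP_0(L>t)^{3/4}\le C't^{-3}$. This proves (R1), and (R2) follows since $P_v\to P_0$ in total variation. Taylor's formula gives (R3), with
\[
\bb=\big(\Var_{P_0}s,\ \E_{P_0}[ss_0],\ -\E_{P_0}\partial_w^2g(Y,0),\ \E_{P_0}s\big).
\]

\subsection{Block models and sparse PCA}
Let $\Omega\subset\R^{q-1}$ be the set of unit vertices of a regular simplex, let $P_v$ be Bernoulli with mean $p+av$, and let $g$ be the log-likelihood. This is the dense block model with $q$ communities. It has $\beta_1=\beta_2=\beta_3=a^2/(p(1-p))$ and $\beta_4=0$. Theorem~\ref{th:overlap} and Corollary~\ref{cor:risk}(b) give the maximum likelihood and the risk for every $q$.

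In sparse PCA with $\Omega=\{-1,0,1\}$ and signal in $\Omega^N$, the fraction of indices with $\hat x_i\ne0=z_i$ is not a function of the overlaps at finite $N$. By Theorem~\ref{th:law} it converges whenever the overlaps do, to $\pi_{S,M}(x\ne0,\,z=0)$.

\subsection{Heavy-tailed noise}
Let $P_v$ be the law of $\lambda v+X$. If $X$ is centred with finite variance, then least squares, $g=-\frac12(y-w)^2$, is regular with $\bb=(\Var X,\lambda,1,0)$.

Suppose instead that $X$ has median zero and a density $p$ that is continuous at $0$. No moments are assumed. Then $\E[|X+u|-|X|]=p(0)u^2+o(u^2)$. So the nonsmooth choice $g=-|y-w|$ is regular, with $L=1$ and $\bb=(1,2\lambda p(0),2p(0),0)$.

\begin{rem}
The exponent $2$ in (R1) cannot be lowered. Take $z_i=0$, $\Omega=\{\pm1\}$, $g=yw$, and symmetric $Y_{ij}$ of infinite variance. Let $\ell_N'$ and $\ell_N^K$ be obtained by, respectively, negating and deleting the entries with $|Y_{ij}|>K$. Then $\ell_N'$ has the law of $\ell_N$, and $\max\ell_N+\max\ell'_N\ge2\max\ell_N^K$. By Theorem~\ref{th:overlap}, $N^{-1}\max\ell_N^K$ tends to $(\E Y^2\mathbf 1_{|Y|\le K})^{1/2}$ times the Sherrington--Kirkpatrick ground state constant, which is positive. As $K$ is arbitrary, $N^{-1}\max\ell_N$ is not tight.
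\end{rem}

\section{Directions for Further Work}
We do not prove that the infimum over $\gamma$ has a unique minimizer, and we do not address the H\"older continuity of $\psi_\bb$ stated in rank one in \cite{GJK}. Neither is needed here. It would be interesting to know when $\cC_\bb$ is a single orbit of the symmetry group of $\Omega$, and what happens when $k$ grows with $N$. Indefinite interactions $x_i^\top Ax_j$ lead to nonconvex spin glasses, to which our proof does not apply.

\appendix

\section{Outline of Proofs and Preliminaries}\label{sec:prelim}

Let $G$ be a GOE matrix with off-diagonal variance $1/N$, so that $\|G\|\to2$ in $L^1$. Set
\[
H_N(\bx)=\frac12\sum_{i,j}G_{ij}\,x_i\cdot x_j,\qquad\text{so that}\qquad
\E H_N(\bx)H_N(\bx')=\frac N2\Big|\frac1N\sum_ix_ix_i'^\top\Big|^2 .
\]
Appendix~\ref{sec:univ} replaces $\ell_N-\E\ell_N$ by $\sqrt{\beta_1}H_N$. Appendix~\ref{sec:stab} proves the stability estimate for $\sP_\gamma$. Appendix~\ref{sec:gauss} computes the maximum of $H_N$ under a linear tilt, and then uses stability to localize at a given $\pi$. Appendix~\ref{sec:final} combines these results.

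For configurations with rows of norm at most $R$, we have
\begin{equation}\label{eq:lip}
|H_N(\bx)|\le\frac N2\|G\|\tr S_N(\bx),\qquad |H_N(\bx)-H_N(\bx')|\le R\sqrt N\,\|G\|\,|\bx-\bx'|.
\end{equation}
The maps $S$, $M$ and $\pi\mapsto\pi(V)$, for $V\in\cV$, are continuous on $\cM$. By tameness, every sequence $\mu_{\bx^N}$ is relatively compact, with limit points in $\Pi$.

Conversely, every $\pi\in\Pi$ is the limit of such a sequence. To see this, couple $(x,z)\sim\pi$ with a uniform index $I\le N$ so that $\E|z-z_I|\to0$. Draw the $x_i$ independently from the law of $x$ given $I=i$. For bounded Lipschitz $f$ we have $\E\mu_\bx(f)\to\pi(f)$, and Hoeffding's inequality gives almost sure convergence. A countable family of $f$ suffices.

If $S=0$ and $\Pi_0\neq\emptyset$, then $\Pi_0$ consists of $\pi=\delta_0\otimes\Q$ alone. In this case $\sP_\gamma(V)=\pi(V)$, $\pi_{\gamma,V}=\pi$ and $\cE(\pi)=0$. All statements below about $\Pi_0$ then follow from \eqref{eq:lip}, so in the proofs we take $S\ne0$.

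\section{Universality under Two Moments}\label{sec:univ}

Let $\bar x=N^{-1}\sum_ix_i$. By tameness, $v_{ij}$ and $w_{ij}$ tend to zero uniformly, and $\sum_{i\le j}(v_{ij}^2+w_{ij}^2)=O(N)$. Hence (R3) gives, uniformly on $\Omega^N$,
\begin{equation}\label{eq:mean}
\E\ell_N(\bx)=\frac{\beta_4}2N^{3/2}|\bar x|^2+N\Big(\frac{\beta_2}2|M_N(\bx)|^2-\frac{\beta_3}4|S_N(\bx)|^2\Big)+o(N).
\end{equation}
Write $\ell_N^\circ=\ell_N-\E\ell_N$.

\begin{prop}\label{pr:univ}
\textup{(a)} For any deterministic nonempty sets $A_N\subset\Omega^N$, almost surely
\[
\sup_{A_N}\ell_N^\circ-\sqrt{\beta_1}\,\E\sup_{A_N}H_N=o(N).
\]
\textup{(b)} Almost surely, $\ell^\circ_N(\bx^N)-\ell^\circ_N(\tilde\bx^N)=o(N)$ for all sequences with $|\bx^N-\tilde\bx^N|^2=o(N)$.
\end{prop}

\begin{proof}
Fix $K>0$. Put $s_K=s\mathbf 1_{L\le K}$, $\eps_K^2=\E L_*^2\mathbf 1_{L_*>K}$ and
\[
\rho(y,w)=g(y,w)-g(y,0)-ws_K(y),\qquad\zeta_{ij}=s_K(Y_{ij})-\E s_K(Y_{ij}).
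\]
Then $\ell_N^\circ(\bx)$ differs from $\sum_{i\le j}\zeta_{ij}w_{ij}$ by at most
\[
Z_N=\sup_{\bx\in\Omega^N}\Big|\sum_{i\le j}\big(\rho(Y_{ij},w_{ij})-\E\rho(Y_{ij},w_{ij})\big)\Big| .
\]
Constants $C$ below do not depend on $K$ or $N$.

\emph{Step 1: the mean of $Z_N$.} The function $\rho(y,\cdot)$ is $2L(y)$-Lipschitz. Let $d_N(y)\le2L(y)$ be the supremum of $|\rho(y,w)/w|$ over $0<|w|\le R^2/\sqrt N$, and set
\[
A^2=N^{-2}\sum_{i\le j}L(Y_{ij})^2,\qquad D^2=N^{-2}\sum_{i\le j}d_N(Y_{ij})^2 .
\]
By (R1), the convergence in probability in (R2) also holds in $L^2$. Thus $\E A^2\le C$ and $\limsup_N\E D^2\le\eps_K^2$.

The vector $(\rho(Y_{ij},w_{ij}))_{i\le j}$ has norm at most $R^2\sqrt ND$. As a function of $\bx$, it is $4R\sqrt NA$-Lipschitz for the metric $\max_i|x_i-x_i'|$. Its range can therefore be covered by $(1+CA/u)^{kN}$ balls of radius $u\sqrt N$. Symmetrization and Dudley's bound \cite{LT}, applied conditionally on $Y$, give
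\[
\E Z_N\le C\,\E\Big[\sqrt ND+N\int_0^{R^2D}\sqrt{A/u}\,du\Big]\le CN\,\E\sqrt{AD}.
\]
Hence $\limsup_N\E Z_N/N\le C\sqrt{\eps_K}$.

\emph{Step 2: concentration of $Z_N$.} Define $Z_N'$ in the same way with $\rho\mathbf 1_{L\le N^{3/2}}$ in place of $\rho$. We have
\[
\sum_NN^2\,\mathbb P(L_*>N^{3/2})<\infty,\qquad\E L_*\mathbf 1_{L_*>N^{3/2}}\le CN^{-3/2}.
\]
So $Z_N-Z_N'=O(1)$, both in $L^1$ and almost surely.

For independent variables $X_a$ in a separable Banach space and $Z=\|\sum X_a\|$, de Acosta's inequality \cite[Theorem 2.1]{dA} states that
\[
\E|Z-\E Z|^4\le C\Big[\Big(\sum\E\|X_a\|^2\Big)^2+\sum\E\|X_a\|^4\Big].
\]
Applied in $C(\Omega^N)$, it gives $\E|Z_N'-\E Z_N'|^4\le C[N^2+\E\min(L_*,N^{3/2})^4]$. Since $\sum_NN^{-4}\min(l,N^{3/2})^4\le C(1+l^2)$, the Borel--Cantelli lemma yields
\begin{equation}\label{eq:Z}
\limsup_N Z_N/N\le C\sqrt{\eps_K}\qquad\text{almost surely.}
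\end{equation}

\emph{Step 3: the linear term.} The $\zeta_{ij}$ are independent, centred and bounded by $2K$. Their standard deviations $a_{ij}$ satisfy $\max|a_{ij}-\sqrt{\beta_1}|\le\eps_K+o(1)$. Let $\Theta(u)=\sup_{A_N}\sum_{i\le j}u_{ij}w_{ij}$. By the bounded differences inequality, $\Theta(\zeta)-\E\Theta(\zeta)=o(N)$ almost surely.

Choose a $1/N$-net of $A_N$, for the metric of Step 1, of size at most $e^{CN\log N}$. With $b=(\log N)^2$, let $\tilde\Theta(u)=b^{-1}\log\sum_\bx\exp(b\sum u_{ij}w_{ij})$, where $\bx$ runs over the net. Then
\[
|\Theta(u)-\tilde\Theta(u)|\le CN^{-3/2}\sum|u_{ij}|+\frac{CN}{\log N},\qquad|\partial^3_{u_{ij}}\tilde\Theta|\le Cb^2N^{-3/2}.
\]
Let $\eta_{ij}$ be independent standard Gaussians. Replacing the $\zeta_{ij}$ by $a_{ij}\eta_{ij}$ one at a time changes $\E\tilde\Theta$ by $O(K^3b^2\sqrt N)$. So it changes $\E\Theta$ by $o(N)$.

The process $\sum_{i\le j}\eta_{ij}w_{ij}$ equals $H_N$ up to diagonal terms, whose supremum has mean $O(\sqrt N)$. By the contraction principle \cite{LT} and \eqref{eq:lip}, replacing every $a_{ij}$ by $\sqrt{\beta_1}$ costs at most $CN(\eps_K+o(1))$. Together with \eqref{eq:Z}, this proves (a) as $K\to\infty$ along the integers.

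The symmetric matrix $(\zeta_{ij})$ has independent bounded centred entries, so its norm is almost surely $O(K\sqrt N)$. Hence the linear term changes by $o(N)$ between the two sequences in (b). Now use \eqref{eq:Z} and let $K\to\infty$.
\end{proof}

\section{Stability of the Parisi Functional}\label{sec:stab}

The operators $\sT^m_\Delta$ are monotone, commute with translations and with the addition of constants, and do not increase Lipschitz constants. They are nondecreasing in $m$, and $\sT^m_\Delta\sT^m_{\Delta'}=\sT^m_{\Delta+\Delta'}$. Define the \emph{mass} of a path by $\|\gamma\|=\sum_jm_j\tr\Delta_j$.

\begin{lem}\label{lem:basic}
Let $\gamma$ be a path, let $\phi$ be $K$-Lipschitz, let $(h_j)$ be the chain of $(\gamma,\phi)$, and let $\phi'$ be Lipschitz.
\begin{enumerate}
\item[(a)] $T_\gamma\phi'\ge T_\gamma\phi+\E(\phi'-\phi)(h_r)$.
\item[(b)] If $\phi(h)\le\phi'(h)+a+\delta|h|$ for all $h$, with $\delta\ge0$, then
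$T_\gamma\phi\le T_\gamma\phi'+a+\delta(\sqrt{\tr Q_r}+K\|\gamma\|)$.
\item[(c)] If $Q_r=S\ne0$, then $\|\gamma\|\le4c(\gamma)/\sigma_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Phi_j'$ be the recursion for $\phi'$. By Jensen's inequality,
\[
(\Phi'_{j-1}-\Phi_{j-1})(h_{j-1})=\frac1{m_j}\log\E\big[e^{m_j(\Phi_j'-\Phi_j)(h_j)}\mid h_{j-1}\big]\ge\E\big[(\Phi_j'-\Phi_j)(h_j)\mid h_{j-1}\big].
\]
Iterate over $j$.

(b) By (a), it suffices to show that $\E|h_r|\le\sqrt{\tr Q_r}+K\|\gamma\|$. Let $\mathsf B$ be a Brownian motion in $\R^k$. Given $h_{j-1}=h$, put
\[
u(t,y)=\log\E\exp\big(m_j\Phi_j(h+\Delta_j^{1/2}(y+\mathsf B_{1-t}))\big).
\]
By Doob's transform, $h_j$ has the law of $h+\Delta_j^{1/2}X_1$, where $X_0=0$ and $dX_t=\nabla u(t,X_t)\,dt+d\mathsf B_t$. Moreover $|\nabla u|\le m_jK\|\Delta_j\|^{1/2}$. Using independent Brownian motions for the $r$ steps, we realize $h_r$ as the sum of an $\mathcal N(0,Q_r)$ vector and a vector of norm at most $K\|\gamma\|$.

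(c) Set $m_0=0$. Summation by parts gives
\[
4c(\gamma)=\sum_j(m_j-m_{j-1})(|S|^2-|Q_{j-1}|^2),\qquad\|\gamma\|=\sum_j(m_j-m_{j-1})\tr(S-Q_{j-1}).
\]
If $0\preceq Q\preceq S$, then $|S|^2-|Q|^2=(S+Q)\cdot(S-Q)\ge S\cdot(S-Q)\ge\sigma_S\tr(S-Q)$.
\end{proof}

The next lemma is the central estimate. A symmetric Lipschitz perturbation of size $t$ is dominated by a Gaussian field of size $t$. That field can be absorbed by rescaling the noise already present, which costs only $O(t^2)$.

\begin{lem}\label{lem:smooth}
Let $\gamma\in\cA_S$, let $u$ be continuous on $\Omega_S$, and let $f$ be $1$-Lipschitz on $\Omega_S$. Put $\phi_t(h)=\max_{x\in\Omega_S}\{x\cdot h+u(x)+tf(x)\}$. Then for all $t\ge0$,
\[
T_\gamma\phi_t+T_\gamma\phi_{-t}-2T_\gamma\phi_0\le\frac{18R^4}{\sigma_S^2}\,t^2=\frac{t^2}{4\kappa_S}.
\]
\end{lem}

\begin{proof}
Let $\eps^2=2t^2/\sigma_S$, and note that $\sigma_S\le\tr S\le R^2$. The left side is at most $t(\max f-\min f)\le2Rt$, which suffices if $\eps>1$. So assume that $\eps\le1$.

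\emph{Step 1: $T_\gamma$ is an expected supremum.} Take $b>m_r$. Let $(v_\alpha)_{\alpha\in\mathbb N^r}$ be the weights of the Ruelle cascade with parameters $m_1/b,\dots,m_r/b$. Attach independent $\mathcal N(0,\Delta_j)$ vectors to the vertices at depth $j$ of the tree, and let $h_\alpha$ be their sum along the branch leading to $\alpha$. By \cite[Theorem 2.9]{P13}, every Lipschitz $\phi$ satisfies
\begin{equation}\label{eq:rpc}
T_\gamma\phi=\frac1b\E\log\sum_\alpha v_\alpha e^{b\phi(h_\alpha)}=\E\sup_\alpha\{\omega_\alpha+\phi(h_\alpha)\}.
\end{equation}
In the last expression, $b\omega_\alpha-\log v_\alpha$ are independent centred standard Gumbel variables. The second equality is the max-stability of the Gumbel law.

\emph{Step 2: contraction.} This is the one-coordinate step in Maurer's contraction inequality \cite{Mau}. Let $\eta\sim\mathcal N(0,\eps^2S)$ be independent of everything else. For $x,x'\in\Omega_S\subset\ran S$,
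\[
\E|\eta\cdot(x-x')|\ge\eps\sqrt{\sigma_S/2}\,|x-x'|\ge t\,(f(x)-f(x')).
\]
Write $a(\alpha,x)=\omega_\alpha+x\cdot h_\alpha+u(x)$. For any two pairs $(\alpha,x)$ and $(\alpha',x')$,
\begin{align*}
a(\alpha,x)+tf(x)+a(\alpha',x')-tf(x')
&\le\E_\eta\big[a(\alpha,x)+a(\alpha',x')+|\eta\cdot(x-x')|\big]\\
&\le\E_\eta\big[\sup(a+\eta\cdot x)+\sup(a-\eta\cdot x)\big],
\end{align*}
where the suprema are over all pairs. Take the supremum on the left, and then expectations. By \eqref{eq:rpc} and the symmetry of $\eta$,
\begin{equation}\label{eq:contr}
\tfrac12(T_\gamma\phi_t+T_\gamma\phi_{-t})\le\E_\eta T_\gamma[\phi_0(\cdot+\eta)]=\sT^0_{\eps^2S}\sT^{m_1}_{\Delta_1}\cdots\sT^{m_r}_{\Delta_r}\phi_0(0).
\end{equation}

\emph{Step 3: absorbing the field.} With $m_0=0$, monotonicity in $m$ and the semigroup property give
\[
\sT^{m_{j-1}}_{\eps^2(S-Q_{j-1})}\sT^{m_j}_{\Delta_j}\le\sT^{m_j}_{\eps^2(S-Q_{j-1})+\Delta_j}=\sT^{m_j}_{(1+\eps^2)\Delta_j}\sT^{m_j}_{\eps^2(S-Q_j)} .
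\]
Apply this for $j=1,\dots,r$. Since $Q_r=S$, the right side of \eqref{eq:contr} is at most $T_\gamma\tilde\phi$, where $\tilde\phi(h)=\phi_0(\sqrt{1+\eps^2}\,h)$. The function $\tilde\phi$ is $2R$-Lipschitz, and $\tilde\phi(h)\le\phi_0(h)+\frac12\eps^2R|h|$. Also $\|\gamma\|\le4R^2/\sigma_S$ by Lemma~\ref{lem:basic}(c). So Lemma~\ref{lem:basic}(b) gives
\[
2(T_\gamma\tilde\phi-T_\gamma\phi_0)\le\eps^2R^2\big(1+8R^2/\sigma_S\big)\le18R^4t^2/\sigma_S^2.\qedhere
\]
\end{proof}

\begin{prop}\label{pr:stab}
For all $\pi\in\Pi_S$, $\gamma\in\cA_S$ and $V\in\cV$,
\[
\cE(\pi)\le\sP_\gamma(V)-\pi(V)-\kappa_S\,W_1(\pi,\pi_{\gamma,V})^2 .
\]
\end{prop}

\begin{proof}
Let $f$ be $1$-Lipschitz on $\Omega\times\R^{k_0}$, and let $t\ge0$. In the notation of Section~\ref{sec:rep}, we have $\phi_{V-tf,z}(h_r)\ge\phi_{V,z}(h_r)-tf(X,z)$. So Lemma~\ref{lem:basic}(a) gives $\sP_\gamma(V-tf)\ge\sP_\gamma(V)-t\pi_{\gamma,V}(f)$. Integrating Lemma~\ref{lem:smooth} over $z$, we obtain
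\[
\sP_\gamma(V+tf)\le\sP_\gamma(V)+t\pi_{\gamma,V}(f)+\frac{t^2}{4\kappa_S}.
\]
Using $V+tf$ in \eqref{eq:Epi}, we conclude that
\[
\cE(\pi)\le\sP_\gamma(V)-\pi(V)-t\big(\pi(f)-\pi_{\gamma,V}(f)\big)+\frac{t^2}{4\kappa_S}.
\]
Optimize over $f$ by Kantorovich duality, and take $t=2\kappa_SW_1(\pi,\pi_{\gamma,V})$.
\end{proof}

\section{Limiting Formula for the Gaussian Model}\label{sec:gauss}

Fix a countable base $\cO$ of open subsets of $\cM$. For $O\in\cO$, let
\[
e_N(O)=\frac1N\E\sup\{H_N(\bx):\bx\in\Omega^N,\ \mu_\bx\in O\}.
\]
For $V\in\cV$, write $V^\Lambda(x,z)=V(x,z)+x^\top\Lambda x$ and
\begin{equation}\label{eq:PS}
\sP_S^*(V)=\inf_{\gamma\in\cA_S,\,\Lambda}\{\sP_\gamma(V^\Lambda)-\Lambda\cdot S\}.
\end{equation}

\begin{prop}\label{pr:gauss}
The function $\cE:\Pi\to[0,R^2]$ is upper semicontinuous. For every $\pi\in\Pi$,
\begin{equation}\label{eq:local}
\inf_{O\ni\pi}\liminf_Ne_N(O)=\inf_{O\ni\pi}\limsup_Ne_N(O)=\cE(\pi).
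\end{equation}
If $\Pi_S\ne\emptyset$ and $V\in\cV$, then $\max_{\pi\in\Pi_S}\{\cE(\pi)+\pi(V)\}=\sP_S^*(V)$.
\end{prop}

\subsection{The input at positive temperature}
We quote the formula of \cite[Theorem 1.1]{C1} together with \cite[Theorem 1.1]{C2}. The assumption there that spins lie in the unit ball is removed by scaling.

\begin{theo}[H.-B.~Chen]\label{th:chen}
Let $\nu$ be a compactly supported probability measure on $\R^D$. Let $\xi\ge0$ be smooth and convex on $\R^{D\times D}$, with $\xi(0)=0$ and $\xi(A)=\xi(A^\top)$. Assume that $\xi$ and $\nabla\xi$ are nondecreasing on the positive semidefinite cone. Let $X_N$ be a centred Gaussian process on $(\R^D)^N$ with covariance $N\xi(N^{-1}\sum_i\tau_i\tau_i'^\top)$. Then $N^{-1}\E\log\int e^{X_N-\frac12\E X_N^2}\,d\nu^{\otimes N}$ converges to
\[
\inf_p\Big\{\E\log\iint e^{w(\alpha)\cdot\tau-\frac12\tau^\top\nabla\xi(p(1))\tau}\,d\nu(\tau)\,d\mathfrak R(\alpha)+\frac12\int_0^1\big(p\cdot\nabla\xi(p)-\xi(p)\big)\Big\}.
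\]
The infimum is over left-continuous nondecreasing maps $p$ from $[0,1]$ to the cone. Here $\mathfrak R$ is the Ruelle cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$, and $w$ is a centred Gaussian field with covariance $\nabla\xi(p(\alpha\wedge\alpha'))$. Under the averaged Gibbs measure, $N^{-1}\sum_i\tau_i\tau_i^\top$ converges in $L^1$ to a deterministic matrix. The infimum may be restricted to those $p$ for which $p(1)$ equals this matrix.
\end{theo}

We need a version with site-dependent potentials and a bound on $c(\gamma)$. Let $\Sigma\subset\Omega$ be finite and let $b,t>0$. Let $u_1,\dots,u_n$ be functions on $\Sigma$, extended periodically in the index. Define
\[
\varphi_N(t)=\frac1{bN}\E\log\sum_{\bx\in\Sigma^N}\exp b\Big[\sqrt t\,H_N(\bx)+\sum_iu_i(x_i)-\frac{tbN}4|S_N(\bx)|^2\Big].
\]
Let $\langle\cdot\rangle$ be the Gibbs average at $t=1$. For a path with $m_r<b$, put $I(\gamma)=\frac b4|Q_r|^2-c(\gamma)$ and
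\[
A(\gamma)=\frac1n\sum_{l\le n}T_\gamma\Big[h\mapsto\frac1b\log\sum_{x\in\Sigma}\exp b\Big(x\cdot h+u_l(x)-\frac b2x^\top Q_rx\Big)\Big].
\]

\begin{lem}\label{lem:pos}
We have $\varphi_N(t)\to\varphi(t)=\inf_{\gamma:\,m_r<b}\{A(\gamma)+I(\gamma)/t\}$. There is a matrix $S_*$ such that $\E\langle|S_N-S_*|\rangle\to0$ along multiples of $n$. For $t=1$, there is a minimizing sequence of paths with $Q_r=S_*$ and $\limsup c(\gamma)\le\frac12\tr S_*$.
\end{lem}

\begin{proof}
By \eqref{eq:lip}, deleting at most $n$ sites changes $\varphi_N(t)$ by $o(1)$. So let $n$ divide $N$, and group the sites into $N/n$ blocks. Apply Theorem~\ref{th:chen} to $b\sqrt tH_N$, viewed as a function of these blocks, with $D=nk$. Take $\nu$ proportional to $\exp(b\sum_lu_l(x_l))$ on $\Sigma^n$, and
\[
\xi(p)=\tfrac12tb^2n|\bar p|^2,\qquad\nabla\xi(p)=tb^2\,\mathrm{Id}_n\otimes\bar p,
\]
where $\bar p$ is the average of the $n$ diagonal $k\times k$ blocks of $p$.

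The functional in Theorem~\ref{th:chen} then depends on $p$ only through $Q=t\bar p$. On bounded sets it is continuous for the $L^1$ distance, by the usual Gaussian interpolation; see \cite{CM}. So, keeping the endpoint fixed, we may restrict to step functions with $Q=Q_j$ on $(m_j/b,m_{j+1}/b]$. Here $Q_0=0$, $m_0=0$ and $m_{r+1}=b$.

For such $Q$, the first term is given by the recursion, as in \eqref{eq:rpc}. It splits into a sum over $l$, because the $n$ blocks of $w$ are independent. After we restore the normalizing constant of $\nu$ and divide by $bn$, it equals $A(\gamma)$. The second term becomes $\frac b{4t}\int_0^1|Q|^2=I(\gamma)/t$. This proves everything except the bound on $c(\gamma)$.

For that bound, let $t<1$. By \eqref{eq:lip}, $\limsup\E\langle H_N\rangle/N\le\tr S_*$. Jensen's inequality for $\langle\cdot\rangle$ therefore gives
\[
\varphi(t)-\varphi(1)\ge-(1-\sqrt t)\tr S_*+(1-t)\frac b4|S_*|^2 .
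\]
Along a minimizing sequence for $\varphi(1)$ with $Q_r=S_*$, the formula for $\varphi(t)$ gives
\[
\varphi(t)-\varphi(1)\le(t^{-1}-1)\liminf I(\gamma).
\]
Divide by $1-t$ and let $t\uparrow1$. We get $\liminf I(\gamma)\ge\frac b4|S_*|^2-\frac12\tr S_*$, which is the claim.
\end{proof}

\subsection{Passing to zero temperature}
Every sequence of integers tending to infinity has a subsequence along which $e_N(O)$ converges in $[-\infty,R^2]$ for all $O\in\cO$. Fix such a subsequence and take all limits in $N$ along it. For $\pi\in\Pi$, define
\[
e(\pi)=\inf_{O\ni\pi}\lim_Ne_N(O).
\]
This function is upper semicontinuous. It takes values in $[0,R^2]$, because each $\pi\in\Pi$ is a limit of empirical measures and $H_N$ is centred.

For any continuous $\Xi$ on $\cM$,
\begin{equation}\label{eq:var}
\limsup_N\frac1N\E\max_{\bx\in\Omega^N}\{H_N(\bx)+N\,\Xi(\mu_\bx)\}\le\max_\Pi(e+\Xi).
\end{equation}
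Indeed, given $\delta>0$, cover $\Pi$ by finitely many $O\in\cO$ with $\lim e_N(O)+\sup_O\Xi\le\max_\Pi(e+\Xi)+\delta$. For large $N$ their union contains every $\mu_\bx$. The supremum of $H_N$ over each piece has variance $O(N)$ by Gaussian concentration, and \eqref{eq:var} follows.

\begin{lem}\label{lem:tilt}
If $\Pi_S\neq\emptyset$ and $V\in\cV$, then $e^*(V):=\max_{\pi\in\Pi_S}\{e(\pi)+\pi(V)\}$ equals $\sP^*_S(V)$.
\end{lem}

\begin{proof}
Constants may depend on $S$ and $V$, but not on $b$ or $N$. For $b\ge2$, let $\Sigma\subset\Omega_S$ be a $b^{-2}$-net of $\Omega_S$ with $\log|\Sigma|\le C\log b$. Choose $\Q_b=n^{-1}\sum_{l\le n}\delta_{z_l'}$ with $W_1(\Q_b,\Q)<1/b$. Apply Lemma~\ref{lem:pos} with
\[
u_l(x)=V(x,z_l')+\frac b2x^\top Sx-\frac b4|S|^2 ,
\]
and write $\varphi_b$ and $S_b$ for $\varphi(1)$ and $S_*$. The bracket in the definition of $\varphi_N(1)$ is now
\begin{equation}\label{eq:pen}
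H_N(\bx)+\sum_iV(x_i,z_i')-\frac{bN}4|S_N(\bx)-S|^2 .
\end{equation}
Given a path, set $\Lambda=\frac b2(S-Q_r)$. Since $\frac b4(|Q_r|^2-|S|^2)=-\Lambda\cdot S+|\Lambda|^2/b$, we have
\begin{equation}\label{eq:AI}
A(\gamma)+I(\gamma)=\int T_\gamma\phi^{b,\Lambda}_z\,\Q_b(dz)-c(\gamma)-\Lambda\cdot S+\frac{|\Lambda|^2}b,
\end{equation}
where $\phi^{b,\Lambda}_z(h)=b^{-1}\log\sum_{x\in\Sigma}\exp b(x\cdot h+V^\Lambda(x,z))$.

\emph{Step 1: $\varphi_b\to e^*(V)$ as $b\to\infty$.} The law of $H_N$ is invariant under permutations of the sites. We may therefore rearrange the periodic sequence $(z_i')$ so that $N^{-1}\sum|z_i-z_i'|\le1/b$ for large $N$. Replacing $z_i'$ by $z_i$ in \eqref{eq:pen} then changes $\varphi_N(1)$ by at most $C/b$. By \eqref{eq:var},
\[
\varphi_b\le\frac{C\log b}b+\max_{\pi\in\Pi}\Big\{e(\pi)+\pi(V)-\frac b4|S(\pi)-S|^2\Big\}.
\]
The right side tends to $e^*(V)$, by compactness and upper semicontinuity.

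Conversely, let $\pi\in\Pi_S$. Choose $O\ni\pi$ so that every $\mu\in O$ satisfies
\[
\int\operatorname{dist}(x,\Sigma)^2\,d\mu<4b^{-4},\qquad|S(\mu)-S|<b^{-2},\qquad|\mu(V)-\pi(V)|<b^{-2}.
\]
If $\mu_\bx\in O$, round each $x_i$ to a nearest point of $\Sigma$. This changes $H_N/N$ by at most $C\|G\|b^{-2}$, and it changes $S_N$ and $\mu_\bx(V)$ by at most $Cb^{-2}$. Bounding the partition function below by its largest term gives $\varphi_b\ge e(\pi)+\pi(V)-C/b$.

\emph{Step 2: $e^*(V)\le\sP_S^*(V)$.} Use a fixed $\gamma\in\cA_S$ in \eqref{eq:AI}, with $b>m_r$. Then $\Lambda=0$ and $\phi_z^{b,0}\le\phi_{V,z}+b^{-1}\log|\Sigma|$. The map $z\mapsto T_\gamma\phi_{V,z}$ is Lipschitz, so letting $b\to\infty$ gives $e^*(V)\le\sP_\gamma(V)$. Apply this to $V^\Lambda$ for an arbitrary $\Lambda$, and note that $e^*(V^\Lambda)=e^*(V)+\Lambda\cdot S$.

\emph{Step 3: $e^*(V)\ge\sP_S^*(V)$.} In this step $o(1)$ refers to $b\to\infty$. A log-partition function is the Gibbs average of the exponent plus the Gibbs entropy, which is at most $N\log|\Sigma|$. So \eqref{eq:pen} gives $\varphi_b\le C-\frac b4|S_b-S|^2$. By Step 1, $S_b\to S$. Also $\ran S_b\subset\ran S$, because $\Sigma\subset\ran S$. For large $b$ these ranges are therefore equal, and $\sigma_{S_b}\ge\sigma_S/2$.

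By Lemma~\ref{lem:pos}, there is a path $\gamma$ with
\[
Q_r=S_b,\qquad A(\gamma)+I(\gamma)\le\varphi_b+1/b,\qquad c(\gamma)\le\tfrac12\tr S_b+1/b .
\]
Lemma~\ref{lem:basic}(c) gives $\|\gamma\|\le C$.

We now move the endpoint to $S$. Let $B$ equal $S^{1/2}S_b^{-1/2}$ on $\ran S$ and the identity on its orthogonal complement. Then $B\to\mathrm{Id}$. Let $\gamma'$ have the same numbers $m_j$ and the matrices $BQ_jB^\top$. It ends at $S$, and $T_{\gamma'}\phi=T_\gamma[\phi(B\,\cdot)]$. Moreover
\[
c(\gamma')=\frac14\sum_jm_j\big[B^\top B(Q_j+Q_{j-1})B^\top B\big]\cdot\Delta_j=c(\gamma)+O(\|B-\mathrm{Id}\|\,\|\gamma\|)=c(\gamma)+o(1).
\]
Since $\tr S>0$, it follows that $\gamma'\in\cA_S$ for large $b$.

Let $\Lambda=\frac b2(S-S_b)$, so that $|\Lambda|\le Cb$. Rounding the maximizer in \eqref{eq:P} to $\Sigma$ shows that
\[
\phi_{V^\Lambda,z}(Bh)\le\phi_z^{b,\Lambda}(h)+\frac{C(1+|z|)}b+\big(R\|B-\mathrm{Id}\|+b^{-2}\big)|h| .
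\]
The left side is $2R$-Lipschitz in $h$ for large $b$. By Lemma~\ref{lem:basic}(b),
\[
T_{\gamma'}\phi_{V^\Lambda,z}\le T_\gamma\phi^{b,\Lambda}_z+o(1)(1+|z|).
\]
Integrate against $\Q_b$. The left side is Lipschitz in $z$ with a constant that depends only on $V$, so there we may replace $\Q_b$ by $\Q$ at a cost of $C/b$. By \eqref{eq:AI},
\[
\sP_S^*(V)\le\sP_{\gamma'}(V^\Lambda)-\Lambda\cdot S\le A(\gamma)+I(\gamma)+o(1)\le e^*(V)+o(1).\qedhere
\]
\end{proof}

\subsection{From linear tilts to a fixed law}
Lemma~\ref{lem:tilt} determines only the concave envelope of $e$ on $\Pi_S$. The stability estimate shows that $e$ equals this envelope.

\begin{lem}\label{lem:dual}
We have $e=\cE$ on $\Pi$.
\end{lem}

\begin{proof}
Fix $S$. By Lemma~\ref{lem:tilt}, and since $\cV$ contains the quadratic forms, every $\pi\in\Pi_S$ satisfies
\begin{equation}\label{eq:env}
\cE(\pi)=\inf_{V\in\cV}\{e^*(V)-\pi(V)\}\ge e(\pi)\ge0 .
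\end{equation}
Suppose that $\pi'$ attains the maximum defining $e^*(V)$. By \eqref{eq:env} and Proposition~\ref{pr:stab}, for all $\gamma\in\cA_S$ and $\Lambda$,
\[
\sP_S^*(V)=e(\pi')+\pi'(V)\le\sP_\gamma(V^\Lambda)-\Lambda\cdot S-\kappa_SW_1(\pi',\pi_{\gamma,V^\Lambda})^2 .
\]
Thus $\pi_{\gamma,V^\Lambda}\to\pi'$ along any minimizing sequence in \eqref{eq:PS}. So the maximizer is unique. Call it $\pi_V$.

Let $f_1,f_2,\dots$ be bounded Lipschitz functions that separate the points of $\cM$, and write $f=(f_1,\dots,f_d)$. The map $a\mapsto\pi_{a\cdot f}$ is continuous on $\R^d$, by uniqueness, compactness and upper semicontinuity. The convex function $a\mapsto e^*(a\cdot f)$ therefore has the continuous subgradient $\pi_{a\cdot f}(f)$, and so it is differentiable.

Fix $\pi\in\Pi_S$ and put $J(a)=e^*(a\cdot f)-a\cdot\pi(f)$. By \eqref{eq:env}, $J\ge\cE(\pi)\ge0$. Let $a$ minimize $J(a)+|a|^2/d$, and let $\pi_d=\pi_{a\cdot f}$. Then
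\[
|a|^2/d\le J(0)\le R^2,\qquad\pi_d(f)-\pi(f)=-2a/d .
\]
Hence $|\pi_d(f)-\pi(f)|\le2R/\sqrt d$, and so $\pi_d\to\pi$ as $d\to\infty$. On the other hand,
\[
e(\pi_d)=e^*(a\cdot f)-a\cdot\pi_d(f)=J(a)+2|a|^2/d\ge\cE(\pi).
\]
Upper semicontinuity gives $e(\pi)\ge\cE(\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gauss}]
In view of Lemmas~\ref{lem:tilt} and~\ref{lem:dual}, only \eqref{eq:local} remains. We use that $e=\cE$ for every choice of subsequence.

Given $O\ni\pi$, start from a subsequence realizing $\liminf_Ne_N(O)$. This shows that the liminf is at least $\cE(\pi)$. Next, suppose that for some $\delta>0$ we have $\limsup_Ne_N(O)>\cE(\pi)+\delta$ for all $O\ni\pi$. Choose neighbourhoods $O_j$ shrinking to $\pi$ and integers $N_j\uparrow\infty$ with $e_{N_j}(O_j)>\cE(\pi)+\delta$. A subsequence of $(N_j)$ then has $e(\pi)\ge\cE(\pi)+\delta$, a contradiction.
\end{proof}

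\section{Proofs of the Main Results}\label{sec:final}

\begin{proof}[Proof of Proposition~\ref{pr:law}]
By \eqref{eq:Epi}, $\cE$ is concave on the compact convex set $\Pi_S$. Proposition~\ref{pr:gauss} and Sion's minimax theorem give
\[
\cE(S,M)=\inf_\Gamma\max_{\pi\in\Pi_S}\{\cE(\pi)+\Gamma\cdot(M(\pi)-M)\}=\max_{\Pi_{S,M}}\cE .
\]
For $\pi\in\Pi_{S,M}$ we have $\pi(V_{\Lambda,\Gamma})=\Lambda\cdot S+\Gamma\cdot M$. If $(\gamma,\Lambda,\Gamma)$ is within $\delta$ of the infimum in \eqref{eq:ESM}, then Proposition~\ref{pr:stab} gives
\[
\cE(\pi)\le\cE(S,M)+\delta-\kappa_SW_1(\pi,\pi_{\gamma,V_{\Lambda,\Gamma}})^2\qquad\text{for all }\pi\in\Pi_{S,M}.
\]
Take $\pi$ to be a maximizer of $\cE$ on $\Pi_{S,M}$. This proves the proposition, with $\pi_{S,M}$ equal to that maximizer. For general $\pi\in\Pi_{S,M}$, letting $\delta\to0$ also gives
\begin{equation}\label{eq:Egap}
\cE(\pi_{S,M})=\cE(S,M),\qquad\cE(\pi)\le\cE(S,M)-\kappa_SW_1(\pi,\pi_{S,M})^2.\qedhere
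\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:land}]
The deterministic assertions follow from Proposition~\ref{pr:gauss} and \eqref{eq:Egap}. By Proposition~\ref{pr:univ}(a), almost surely, for every $O\in\cO$ that meets $\Pi$,
\[
\frac1N\sup\{\ell_N^\circ(\bx):\mu_\bx\in O\}-\sqrt{\beta_1}\,e_N(O)\to0 .
\]
Work on this event. If $\mu_{\bx^N}\to\pi$ along a subsequence, then \eqref{eq:local} gives $\limsup N^{-1}\ell^\circ_N(\bx^N)\le\sqrt{\beta_1}\cE(\pi)$ along it. By \eqref{eq:local} and a diagonal argument over neighbourhoods shrinking to $\pi$, there is also a full sequence with $\mu_{\bx^N}\to\pi$ and $N^{-1}\ell_N^\circ(\bx^N)\to\sqrt{\beta_1}\cE(\pi)$. Adding \eqref{eq:mean} proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:overlap} and~\ref{th:law}]
By Theorem~\ref{th:land}, $\psi_\bb(S,M)=\max_{\Pi_{S,M}}\Psi_\bb$. For fixed $\eps$, part (b) of that theorem shows that the liminf in Theorem~\ref{th:overlap} is at least $\psi_\bb(S,M)$. By part (a) and compactness, the limsup is at most
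\[
\max\{\Psi_\bb(\pi):\pi\in\Pi,\ |S(\pi)-S|\le\eps,\ |M(\pi)-M|\le\eps\}.
\]
This decreases to $\psi_\bb(S,M)$ as $\eps\downarrow0$, by upper semicontinuity.

The same argument without constraints gives $N^{-1}\max\ell_N\to\max_\Pi\Psi_\bb=\max_\cC\psi_\bb$. By (a) and (b), the limit points of $\mu_{\hat\bx^N}$, over all sequences of near maximizers, are then exactly the maximizers of $\Psi_\bb$. Their overlaps lie in $\cC_\bb$. If $\beta_1>0$, then \eqref{eq:gap} shows that these maximizers are the measures $\pi_{S,M}$ with $(S,M)\in\cC_\bb$. Finally, convergence in $W_1$ implies convergence of the integrals of continuous functions of linear growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ill}]
Let $\tilde\ell_N(\bx)=\ell_N(\bx)-\frac{\beta_4}2N^{3/2}|\bar x|^2$. The proof of Theorem~\ref{th:land} shows that (a) and (b) hold for $\tilde\ell_N$. We have
\begin{equation}\label{eq:ill}
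\frac{\ell_N(\bx)-v_*N^{3/2}}N=\frac{\tilde\ell_N(\bx)}N-\sqrt N\Big(v_*-\frac{\beta_4}2|\bar x|^2\Big),
\end{equation}
and the last bracket is nonnegative.

Let $\pi\in\Pi^*$, let $u=\int x\,d\pi$, and take $\bx=\bx^N$ as in (b). Couple a uniform index $I$ with a variable $x'$, distributed as the first marginal of $\pi$, so that $\delta_N=\E|x'-x_I|^2\to0$. Draw the $x_i'$ independently from the law of $x'$ given $I=i$. For this auxiliary randomness,
\[
\E|\bx'-\bx|^2=N\delta_N,\qquad\E\bar x'=u,\qquad\E|\bar x'-u|^2\le\delta_N/N .
\]
So some realization has $|\bx'-\bx|^2=o(N)$ and $|\bar x'-u|=o(N^{-1/2})$. By Proposition~\ref{pr:univ}(b) and \eqref{eq:mean}, the value of \eqref{eq:ill} at $\bx'$ tends to $\Psi_\bb(\pi)$. This proves the lower bound.

By (a), $N^{-1}\max\tilde\ell_N$ is bounded above. The lower bound therefore forces the bracket in \eqref{eq:ill} to tend to zero along near maximizers. So their limit laws lie in $\Pi^*$, and (a) gives the remaining claims.
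\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
We use differentiability in the parameters, as was done for the rank one overlaps in \cite{GJK}. Note that $\mathrm{MSE}_N=|S_N|^2-2|M_N|^2+|S_0|^2+o(1)$.

The function $(\beta_2,\beta_3)\mapsto\max\psi_\bb$ is convex, and each $(S,M)\in\cC_\bb$ provides the subgradient $(|M|^2/2,-|S|^2/4)$. At points of differentiability, which have full measure, $|S|$ and $|M|$ are therefore constant on $\cC_\bb$. In rank one this determines $(S,M)$ up to the sign of $M$. Theorems~\ref{th:overlap} and~\ref{th:law} now give (a).

In (b), $\max\psi_\bb=\lambda F(\lambda)$. The function $F$ is convex, and each $(S,M)\in\cC_\bb$ provides the subgradient $(2|M|^2-|S|^2)/4$. A convex function of one variable is differentiable outside a countable set, and its derivative is nondecreasing.
\end{proof}

\end{document}
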